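\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}
\newcommand{\X}{\mathcal X}
\newcommand{\K}{\mathcal K}
\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\F}{\mathcal F}
\newcommand{\T}{\mathcal T}
\newcommand{\N}{\mathcal N}
\newcommand{\fM}{\mathfrak M}
\newcommand{\fB}{\mathfrak B}
\newcommand{\fN}{\mathfrak N}
\newcommand{\fC}{\mathfrak C}
\newcommand{\fU}{\mathfrak U}
\newcommand{\com}{\mathbb C}
\newcommand{\bc}{\mathbf c}
\newcommand{\bt}{\mathbf t}
\newcommand{\bq}{\mathbf q}
\newcommand{\one}{\mathbf 1}
\newcommand{\bpsi}{\bar\psi}
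\newcommand{\dbar}{\bar\partial}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\Sec}{Sec}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ct}{ct}

\title{Quantum Riemann-Roch for Symplectic Orbifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the orbifold quantum Riemann-Roch formula, in all genera, for every complex vector bundle on every closed symplectic orbifold. Tseng proved it for algebraic bundles on projective Deligne-Mumford stacks and left the almost K\"ahler case open. We show that the underlying formula for the Chern character of the index bundle holds in the cohomology of the moduli space of pseudo-holomorphic maps itself. We also construct virtual fundamental classes for these moduli spaces and prove the properties of them that the theorem needs. Quantum Serre duality for symplectic orbifolds follows.
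\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The purpose of this paper is to remove the algebraicity hypotheses from the orbifold quantum Riemann-Roch theorem of Tseng \cite{Ts}. The target will be any closed symplectic orbifold, and the twisting bundle any complex vector bundle on it.

\subsection{Background: twisted invariants of symplectic orbifolds}
Let $(\X,\omega)$ be a closed connected symplectic orbifold with an $\omega$-tame almost complex structure $J$. The generic stabilizer may be nontrivial and $[\omega]$ may be irrational. Chen and Ruan \cite{CR} introduced the compact moduli space $\K_{g,n,d}$ of $J$-holomorphic stable maps $u:C\to\X$ of degree $d$ from $n$-pointed orbicurves of genus $g$. The $i$-th marking gives classes $\ev_i^*a$ on it, for $a$ in the cohomology $H=H^*(I\X)$ of the inertia orbifold, and the cotangent class $\bpsi_i$ of the coarse curve.

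Let $F$ be a complex vector bundle on $\X$. A connection on $F$ makes each $u^*F$ holomorphic, and the spaces $H^0(C,u^*F)-H^1(C,u^*F)$ form a virtual bundle $F_{g,n,d}$ on $\K_{g,n,d}$ (Section \ref{chern}). For $\bc=\exp(\sum_{k\ge0}s_k\ch_k)$ and $\bt=\sum t_jz^j\in H[z]$, the twisted descendant potential is
\[
\D_{(\bc,F)}(\bt)=\exp\Big(\sum_{g,n,d}\frac{\hbar^{g-1}Q^d}{n!}\int_{[\K_{g,n,d}]}\bc(F_{g,n,d})\prod_{i=1}^n\sum_j\ev_i^*(t_j)\bpsi_i^j\Big).
\]
Its value at $s=0$ is the untwisted potential $\D_\X$, whose correlators we write $\langle\cdots\rangle_{g,n,d}$.

\subsection{Main result}
Let $r$ be the function on $I\X$ whose value at $(x,h)$ is the order of $h$. The pull-back of $F$ to $I\X$ is the sum of the bundles $F^{(l)}$, $0\le l<r$, on which $h$ acts by $e^{2\pi\sqrt{-1}\,l/r}$. With $B_m(x)$ the Bernoulli polynomials, put
\begin{equation}\label{ab}
b_k=\sum_{j\geq-1}b_{k,j}z^j:=\sum_{m=0}^{k+1}\sum_{l=0}^{r-1}\frac{B_m(l/r)}{m!}\ch_{k+1-m}(F^{(l)})\,z^{m-1},\qquad
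a_k:=b_k+\tfrac12\ch_k(F^{(0)}).
\end{equation}
These act by the ordinary cup product of $I\X$. Let $\Delta=\exp(\sum s_ka_k)$, and let $\hat\Delta=\exp(\sum s_k\hat a_k)$ be its quantization (Section \ref{quant}). Write $\D_s$ for $\D_{(\bc,F)}$ as a function of
\[
\bq=\bc(F^{(0)})^{1/2}(\bt-\one z),
\]
where $\one$ is the unit of the untwisted sector.

\begin{thm}[Quantum Riemann-Roch]\label{main}
For every closed connected symplectic orbifold $\X$ and every complex vector bundle $F$ on $\X$,
\[
\D_s=\exp\Big(\frac{s_0}{2}\rk F\,\langle\bpsi\rangle_{1,1,0}-s_0\langle c_1(F)\rangle_{1,1,0}\Big)\,\hat\Delta\,\D_\X .
\]
This holds for the virtual classes of Theorem \ref{vfc}, and for every other system of virtual classes in the sense of Definition \ref{axioms}.
\end{thm}

The proof has two ingredients. The first involves no virtual class. Let $\pi$ be the universal curve over $\K_{g,n,d}$, with log dualizing bundle $\omega^{\log}$ and universal map $\ev$. Let $\iota:\N\to\K_{g,n,d}$ parametrize a node with its branches labelled $+$ and $-$, and let $r$ also denote the order of this node. Put $\kappa_k(z)=zb_k(z)\one\in H^*(\X)[z]$.

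\begin{thm}\label{mumford}
In $H^*(\K_{g,n,d})$ we have
\begin{equation}\label{ch}
\begin{split}
\ch_k(F_{g,n,d})={}&\pi_*\big((\ev^*\kappa_k)(c_1(\omega^{\log}))\big)-\sum_{i=1}^n\sum_{j\ge0}\ev_i^*(b_{k,j})\bpsi_i^j\\
&+\frac12\,\iota_*\Big(r\sum_{i,j\ge0}(-1)^j\ev_+^*(b_{k,i+j+1})\,\bpsi_+^i\bpsi_-^j\Big).
\end{split}
\end{equation}
\end{thm}

To integrate \eqref{ch} against further Chern characters, one needs the forgetting and gluing properties for the virtual classes themselves. The numerical axioms of \cite{CR} do not give this directly, so we prove the following.

\begin{thm}\label{vfc}
Every closed symplectic orbifold with a tame almost complex structure carries a canonical system of virtual classes. Its correlators are invariant under deformation of $(\omega,J)$.
\end{thm}

\begin{rem}\hfill
\begin{enumerate}
\renewcommand{\labelenumi}{(\roman{enumi})}
\item For projective manifolds and holomorphic $F$, Theorem \ref{main} is due to Coates and Givental \cite{CG}, following calculations of Mumford and of Faber and Pandharipande. Tseng proved it for algebraic bundles on projective Deligne-Mumford stacks \cite[Theorem 4.2.1]{Ts}. He raised the almost K\"ahler case in the remark after Theorem 1 of that paper. The later extensions to other twistings \cite{To} and to K-theory \cite{Gi} keep an integrable complex structure. For symplectic \emph{manifolds}, an argument was outlined by Coates \cite[Appendix B]{Co} and carried out in genus zero by Cai \cite[Appendix A.2]{Cai}. We know of no earlier proof for general symplectic orbifolds, even in genus zero.

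\item The arguments of \cite{Co,Cai} apply the Atiyah-Hirzebruch theorem to the universal curve. For an orbifold target this curve is neither representable nor a submersion, and we take a different route. We show that $(C,u)\mapsto(C,u^*F)$ is a \emph{continuous} morphism to the smooth \emph{algebraic} stack of orbicurves with a vector bundle. Then \eqref{ch} is pulled back from the Grothendieck-Riemann-Roch calculation of \cite{Ts} (see also Chiodo \cite{Ch}). Continuity at nodal curves is deduced from the usual gluing theorem by invariance of domain. The passage from \eqref{ch} to Theorem \ref{main} follows \cite{CG,Ts}.

\item Theorem \ref{vfc} adapts the global Kuranishi charts of Abouzaid-McLean-Smith \cite{AMS} and Hirschi-Swaminathan \cite{HS}, which have a precursor in \cite{Si}. Framing by holomorphic sections, and comparing two charts by framing twice, are their ideas. The axioms for manifolds are proved in \cite{Hi}. Quotients by finite groups are treated in \cite{MSS}, which also reports work in progress of McLean and Ritter on general orbifolds, based on the embeddings of Ross and Thomas \cite{RT}. Our use of symmetric powers in Lemma \ref{standard} is in the spirit of \cite{RT}.

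\item We do not compare the classes of Theorem \ref{vfc} with those of \cite{CR}, or with the algebraic classes. Theorem \ref{mumford} is independent of all of them, and Theorem \ref{main} uses only Definition \ref{axioms}.
\end{enumerate}
\end{rem}

\subsection{Applications}
Let $\mathcal L_s$ and $\mathcal L_\X$ be the graphs of the differentials of the twisted and untwisted genus zero potentials in Givental's symplectic space, as in \cite[Section 3]{Ts}.

\begin{cor}\label{cone}
For every closed connected symplectic orbifold, $\mathcal L_s=\Delta\mathcal L_\X$.
\end{cor}

\begin{cor}[Quantum Serre duality]\label{serre}
Let $\bc^\vee=\exp(\sum(-1)^{k+1}s_k\ch_k)$, and define $\bt^\vee$ by $\bt^\vee-\one z=\bc(F^{(0)})(\bt-\one z)$. Then
\[
\D_{(\bc^\vee,F^\vee)}(\bt^\vee)=\exp\big(-s_0\rk F\,\langle\bpsi\rangle_{1,1,0}\big)\,\D_{(\bc,F)}(\bt).
\]
\end{cor}

\begin{cor}\label{alg}
Let $\X$ be a connected smooth proper Deligne-Mumford stack over $\com$ with projective coarse space. Then Theorem \ref{main} holds for the algebraic virtual classes of \cite{AGV} and every topological complex vector bundle $F$. For algebraic $F$ this is \cite[Theorem 4.2.1]{Ts}.
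\end{cor}

\subsection{Plan of the paper}
Section \ref{prelim} fixes notation and lists the required properties of virtual classes. Section \ref{bundles} constructs the morphism to the algebraic stack. Theorem \ref{vfc} is proved in Section \ref{virtual}. Theorems \ref{main} and \ref{mumford} and the corollaries are proved in Section \ref{proof}. Appendix \ref{app} derives the analytic statement we use from the gluing theorem for manifolds.

\section{Symplectic orbifolds and their Gromov-Witten theory}\label{prelim}

Orbifolds are regarded as separated stacks. Cohomology is sheaf cohomology with complex coefficients, so an orbispace and its coarse space have the same cohomology. Koszul signs are suppressed.

\subsection{Orbifolds and vector bundles}
Let $I$ be the involution $(x,h)\mapsto(x,h^{-1})$ of $I\X$. Let $\{\phi_\alpha\}$ and $\{\phi^\alpha\}$ be dual bases of $H$ for the pairing $(a,b)=\int_{I\X}a\,I^*b$. The rigidification $I\X\to\bar I\X$ is a $\mu_r$-gerbe, so $H=H^*(\bar I\X)$ and $\int_{\bar I\X}=r\int_{I\X}$. Hence $\delta=(\mathrm{id},I):\bar I\X\to\bar I\X\times\bar I\X$ satisfies
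\begin{equation}\label{diag}
\delta_*(r)=\sum_\alpha\phi_\alpha\otimes\phi^\alpha .
\end{equation}

\begin{definition}
An \emph{admissible bundle} on $\X$ is a graded complex vector bundle $V=V_0\oplus\dots\oplus V_p$, with a connection on each summand, such that:
\begin{itemize}
\item $V_0$ is the trivial line bundle;
\item $V_1$ is a line bundle pulled back from the coarse space, and $c_1(V_1)$ is represented by a form taming $J$;
\item the stabilizers of $\X$ act faithfully on the fibres of $V$.
\end{itemize}
\end{definition}

A multiple of a rational class near $[\omega]$ gives $V_1$. By Pardon \cite{P2}, every compact orbifold has a vector bundle on which the stabilizers act faithfully. So admissible bundles exist, and any given bundle can be taken as a summand.

\subsection{Moduli of stable maps}\label{moduli}
By an orbicurve we mean a connected balanced twisted curve \cite{AV}; the marked gerbes are not trivialized. The stack $\fM=\fM_{g,n}$ of orbicurves is smooth of dimension $3g-3+n$ \cite{Ol}. Let $\pi:\fC\to\fM$ be the universal curve, and let $\iota:\fN\to\fM$ parametrize a node with labelled branches. Equivalently, $\fN$ parametrizes the normalization at this node together with a band-inverting isomorphism of its two new marked gerbes \cite[Section 5.1]{AGV}.

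Both $\pi$ and $\iota$ are proper morphisms $h:\mathfrak A\to\fM$ of smooth stacks. They therefore have Gysin morphisms $Rh_*\com\to\com[2\dim\fM-2\dim\mathfrak A]$. By proper base change these give maps
\[
h_*:H^*(Z\times_\fM\mathfrak A)\to H^*(Z)
\]
for continuous families $Z\to\fM$. The maps $h_*$ commute with pull-back in $Z$ and satisfy the projection formula. If $Z\to\fM$ is a topological submersion with oriented fibres, they are Poincar\'e dual to push-forward of cycles.

A \emph{stable map} is a representable map $u:C\to\X$ from an orbicurve which is $J$-holomorphic on each component and has finitely many automorphisms. Its degree lies in $H_2(\X,\mathbb Q)$. A family of stable maps over a space $Z$ is a continuous family $Z\to\fM$ with a continuous map from its total space to $\X$ which is a stable map on each fibre. This defines the topological stack $\K_{g,n,d}$. By elliptic regularity its topology is the Gromov topology.

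\begin{theorem}[{Chen-Ruan \cite[Theorem 2.3.8 and Section 3.2]{CR}}]\label{compact}
The coarse space of $\K_{g,n,d}$ is compact and metrizable, and locally over it $\K_{g,n,d}$ is the quotient of a space by a finite group.
\end{theorem}

It is enough to know this for effective orbifolds. Indeed, for admissible $V$ with a unitary connection, $\mathbb P(V\oplus\com)$ is effective. The almost complex structure induced on it by the connection is tamed by a symplectic form, and $\X$ is the closed almost complex suborbifold $\mathbb P(0\oplus\com)$.

Let $\K'_{g,n+1,d}\subset\K_{g,n+1,d}$ be the locus where the last marking is untwisted. We call $(g,n,d)$ \emph{stable} if $d\ne0$ or $2g-2+n>0$. In that case $\K'_{g,n+1,d}$ is the universal curve over $\K_{g,n,d}$ (Lemma \ref{forget}). Put
\[
\N=\K_{g,n,d}\times_\fM\fN,\qquad
\hat\K=\K_{g-1,n+2,d}\sqcup\coprod\K_{g_+,n_++1,d_+}\times\K_{g_-,n_-+1,d_-},
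\]
where the union is over ordered splittings of the genus, the set of markings and the degree. Normalization gives $\nu:\N\to\hat\K$. A map from a nodal curve is a map from its normalization together with an identification at the two branches. Thus $\nu$ is the pull-back of $\delta$ under $(\ev_+,\ev_-)$, as in \cite[Section 5.2]{AGV}.

\subsection{Virtual classes}

\begin{definition}\label{axioms}
A \emph{system of virtual classes} is a collection of linear functionals $\int_{[\K_{g,n,d}]}$ on $H^*(\K_{g,n,d})$. They are required to be invariant under permutation of the markings, to have real dimension $2(3g-3+n+\chi(u^*T\X))$, and to satisfy the following.
\begin{enumerate}
\item[(V0)] On $\K'_{0,3,0}\cong I\X$ the functional is $\int_{I\X}$.
\item[(V1)] If $(g,n,d)$ is stable, then $\int_{[\K'_{g,n+1,d}]}\beta=\int_{[\K_{g,n,d}]}\pi_*\beta$ for all $\beta$.
\item[(V2)] For all $\beta\in H^*(\hat\K)$, with the product functional on products,
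\[
\int_{[\K_{g,n,d}]}\iota_*(r\,\nu^*\beta)=\sum_\alpha\int_{[\hat\K]}\beta\,\ev_+^*\phi_\alpha\,\ev_-^*\phi^\alpha.
\]
\end{enumerate}
\end{definition}

Every closed $2$-form $\eta$ satisfies $|\int u^*\eta|\le \mathrm{const}\cdot\int u^*\omega$ on stable maps, and degrees lie in a lattice. So only finitely many degrees of bounded area occur. We complete the ring generated by their symbols $Q^d$ with respect to area.

\subsection{Quantization}\label{quant}
The relations $B_m(1-x)=(-1)^mB_m(x)$ and $I^*F^{(l)}=F^{(r-l)}$, with indices taken mod $r$, show that $a_k$ is infinitesimally symplectic for the form $\operatorname{Res}_{z=0}(f(-z),g(z))\,dz$; see \cite[Section 4.1]{Ts}. Let $[\,\cdot\,]_+$ discard negative powers of $z$, and let $\partial_v$ be the derivative in $\bq$ along $v\in H[z]$. Givental's quantization of $a_k$ is
\begin{equation}\label{hat}
\hat a_k=-\frac{(b_{k,-1}q_0,q_0)}{2\hbar}-\partial_{[a_k\bq]_+}
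+\frac\hbar2\sum_{i,j\ge0}\sum_\alpha(-1)^j\,\partial_{b_{k,i+j+1}\phi_\alpha z^i}\,\partial_{\phi^\alpha z^j}.
\end{equation}
It acts on formal series in $s$, $Q$ and the coordinates of $\bq+\one z$, with coefficients in $\com((\hbar))$. The potential $\D_s$ is such a series, and $\hat\Delta$ is defined order by order in $s$.

\section{Orbicurves with vector bundles}\label{bundles}

Fix an admissible bundle $V$. A graded bundle will have summands of the same ranks as those of $V$, and $\End$ and $\Isom$ refer to graded maps.

\subsection{Presentations}
For a graded holomorphic bundle $U$ on an orbicurve $C$, put
\[
L=\omega_C^{\log}\otimes(U_1\otimes U_0^{-1})^{3}.
\]
Let $\fB=\fB_{g,n}$ be the stack of pairs $(C,U)$ such that the stabilizers of $C$ act faithfully on $U$ and trivially on $U_0$ and $U_1$, and $L$ has positive degree on every component. These conditions are open, and bundles on curves are unobstructed. So $\fB$ is an algebraic stack, smooth over $\fM$ of relative dimension $-\chi(\End U)$. A $J$-holomorphic map $u$ is a stable map exactly when $(C,u^*V)$ lies in $\fB$.

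A \emph{presentation} is an isomorphism of an open substack of $\fB$ with $[S/G_\com]$, where $G$ is a product of unitary groups and $S$ is a smooth separated Deligne-Mumford stack.

\begin{lemma}\label{standard}
Let $\fU\subset\fB$ be a connected open substack of finite type. For suitable $m$ and $\ell$, put $W=U\otimes L^\ell$ and $R=W\oplus\Sym^mW$. Then:
\begin{enumerate}
\item The spaces $H^0(C,R)$ form a vector bundle on $\fU$, of rank $N$ say, whose frame bundle $S$ is a smooth quasi-projective variety. Thus $\fU=[S/GL_N]$.
\item The total space $S_+$ of the universal curve over $S$ presents an open substack of $\fB_{g,n+1}$. Its universal bundle is $\ct^*U$, where $\ct$ contracts the component, if any, made unstable by forgetting the last marking.
\end{enumerate}
\end{lemma}

We call $S$ a \emph{standard} presentation. Disconnected substacks are treated one component at a time.

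\begin{proof}
Let $m$ be divisible by the orders of all stabilizers of curves in $\fU$. The bundle $L$ comes from an ample bundle on the coarse curve. So for large $\ell$ the following hold throughout $\fU$: $H^1(C,R)=0$, the push-forward of $R$ to the coarse curve is globally generated, and $W_0$ embeds the coarse curve. In particular $S$ is a smooth stack.

Let $v=\rk V$ and $\Gamma=\prod GL_{\rk V_j}$. Let $A\subset(\com^v\oplus\Sym^m\com^v)^N$ be the open set where the $N$ forms of degree $m$ on $(\com^v)^*$ have no common nonzero root. These forms then define a finite map, so $\Gamma$ acts on $A$ with finite stabilizers. At each point of $A$, some $v$ linear combinations of the forms have nonzero resultant. This resultant is a semi-invariant for a power of $\det$. Its non-vanishing locus is affine and lies in $A$, and all orbits in it are closed since they have equal dimension. Hence all points of $A$ are GIT stable, and $\mathcal P=[A/\Gamma]$ is a separated Deligne-Mumford stack with quasi-projective coarse space.

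By \cite[Theorem 5.3]{Kr}, $\mathcal P$ is open in a proper Deligne-Mumford stack with projective coarse space. By \cite[Theorem 1.4.1]{AV}, the stack $\K_{g,n}(\mathcal P)$ of algebraic stable maps is therefore separated, and has quasi-projective coarse space in bounded degree.

At a point $x\in C$, the sections of $\Sym^mW$ generate the invariants in $\Sym^mW_x$. These include the $m$-th powers of an eigenbasis of $W_x$, which have no common nonzero root. So a point of $S$ defines a map $C\to\mathcal P$. It is representable because the stabilizers act faithfully on $W$.

This map has no nontrivial automorphism. An automorphism fixes the sections of $W_0$, so it is the identity on the coarse curve. It fixes the sections of $W$, so it is the identity on $W$ away from the nodes and markings. By \cite[Proposition 7.1.1]{ACV}, the automorphism of $C$ is given at each node $[\{xy=0\}/\mu_r]$ by $(x,y)\mapsto(\zeta x,y)$ with $\zeta\in\mu_r$. The isomorphism of $W$ at the node is then the identity as seen from one branch, and the action of $\zeta^{\pm1}$ as seen from the other. Faithfulness gives $\zeta=1$.

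Since $W_1\otimes W_0^{-1}=U_1\otimes U_0^{-1}$, the bundle $U$ is recovered from $W$. So $S$ is an open substack of $\K_{g,n}(\mathcal P)$ with trivial stabilizers. This proves (1).

By \cite[Corollary 9.1.3]{AV}, $S_+$ is an open substack of $\K_{g,n+1}(\mathcal P)$, and its universal map factors through $\ct$. Pull-back by $\ct$ preserves the cohomology of $R$. Thus on $S_+$ we still have $H^1=0$, and the $N$ sections still form a basis. Define $R$ on $\fB_{g,n+1}$ using only the first $n$ markings in $L$. Then $S_+$ is an invariant open part of the frame bundle of $H^0(R)$, which proves (2).
\end{proof}

\subsection{Holomorphic sections and thickenings}
Let $\C\to S$ be a holomorphic family of orbicurves over a complex orbifold, with smooth total space. A \emph{fibration} over it is an almost complex orbifold $Y$ with a representable pseudo-holomorphic submersion $Y\to\C$. We use the same word for the pull-back of these data along a holomorphic map of bases. Let $T^vY$ be the vertical tangent bundle. Let $\Sec(Y)$ be the space of pairs $(b,\sigma)$, with $b\in S$ and $\sigma$ a pseudo-holomorphic section over $C_b$.

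A \emph{perturbation} is a linear map $\lambda$ from a finite-dimensional complex vector space $E$ to the smooth sections of $\Lambda^{0,1}_{\C/S}\otimes T^vY$ on $Y$, vanishing over a neighbourhood of the nodes and twisted markings. Its \emph{thickening} is
\[
\T=\{(b,\sigma,e):\ \sigma\text{ a section over }C_b,\ e\in E,\ \dbar\sigma=\lambda(e)\circ\sigma\},
\]
with the topology of uniform convergence. Thus $\Sec(Y)=\{e=0\}\subset\T$. A point of $\T$ is \emph{regular} if the linearization of the equation in $(\sigma,e)$, with $b$ fixed, is surjective.

A \emph{relative manifold} over $S$ is a space with charts in $S\times\mathbb R^a$ over $S$, whose transition maps are smooth on the fibres and have all fibre derivatives continuous \cite{Sw}. Maps with the latter property are called relatively smooth. The implicit function theorem with continuous parameters applies to them. If $S$ is an orbifold, all this is meant in its charts.

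\begin{proposition}\label{local}
The regular points form an open subset of $\T$, which is a relative manifold over $S$. Its vertical tangent spaces are the kernels of the linearizations. The map $e$, and the evaluations of $\sigma$ at markings and along local holomorphic sections of the smooth locus of $\C\to S$, are relatively smooth. Near $\{e=0\}$ the regular locus is oriented by deforming the linearization to a complex linear operator.
\end{proposition}

This is proved in Appendix \ref{app}.

\begin{lemma}\label{exist}
Suppose that $S$ is a manifold and that a compact Lie group $G$ acts on the fibration. For each compact subset of $\Sec(Y)$ there is a $G$-equivariant perturbation which is regular along it and vanishes near all nodes and markings. One can also arrange that the linearization stays surjective on variations which vanish at the markings.
\end{lemma}

\begin{proof}
The part $Y^\circ$ of $Y$ away from the nodes and markings is a manifold. At a point $(b,\sigma)$ the linearization $W^{1,p}\to L^p$ is Fredholm, also on variations vanishing at the markings. Smooth forms supported away from the nodes and markings are dense in $L^p$, so finitely many of them span the cokernel. Extend them from the graph of $\sigma$ to $Y^\circ$ with compact support. By the Peter-Weyl theorem we may approximate the extensions by $G$-finite sections. This gives an equivariant perturbation that works at $(b,\sigma)$.

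It also works nearby, by Proposition \ref{local}; the second condition says that evaluation at the markings is a fibrewise submersion, which is an open condition. A finite direct sum of such perturbations proves the lemma.
\end{proof}

\subsection{The classifying morphism}
Let $S\to\fB$ be a presentation, with universal pair $(\C,U)$. Put
\[
Y_S=\Isom(U,V)\longrightarrow\C\times\X .
\]
This is open in a vector bundle. The connection on $V$ and a connection compatible with the holomorphic structure of $U$ split its tangent bundle, and so define an almost complex structure. The structure does not depend on the second connection, hence is $G_\com$-invariant. The fibre of $Y_S\to\C$ is the graded frame bundle of $V$, which is a manifold. So $Y_S$ is a fibration.

A point of $\Sec(Y_S)$ consists of $b\in S$, a $J$-holomorphic map $u:C_b\to\X$, and a holomorphic isomorphism $\gamma:U_b\to u^*V$. Let $M_S\subset\Sec(Y_S)$ be the open and closed part where $u$ has degree $d$.

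The next lemma is the main step. Let $Y\to\C\to S$ be any fibration, with $S$ a manifold and $\C$ smooth, equipped with a pseudo-holomorphic map $Y\to\X$. Suppose that a compact Lie group $G$ acts on it, compatibly with the maps to $\fM$ and $\X$. Let $\fU=[S_V/GL_N]$ be a standard presentation. Put $S'=S\times_\fM S_V$, with curve $\C'$, and let
\[
Y'=\Isom(U,V)\longrightarrow\C'\times_\C Y .
\]
As above, $Y'$ is a fibration over $\C'$.

\begin{lemma}\label{add}
Let $(E,\lambda)$ be an equivariant perturbation of $Y$ which is regular along a compact invariant set $K\subset\Sec(Y)$. Then $Y'$ has a $G\times GL_N$-equivariant perturbation, with space $E\oplus E'$ and thickening $\T'$, which is regular over $K$. Near $K\times\{0\}$, the natural map
\[
\T'\longrightarrow\T\times E'
\]
is a principal $GL_N$-bundle over an open subset, compatibly with orientations. In particular, the set of $(b,\sigma)\in\Sec(Y)$ with $(C_b,\sigma^*V)\in\fU$ is open, and $\Sec(Y')$ is a principal $GL_N$-bundle over it.
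\end{lemma}

\begin{proof}
As in Lemma \ref{exist}, choose a $G$-equivariant linear map $a$ from a representation $E'$ to compactly supported sections of $\Lambda^{0,1}_{\C/S}\otimes\End V$ on $Y^\circ$, whose image spans $H^1(C_b,\sigma^*\End V)$ at all points of $K$. This condition is open: apply Proposition \ref{local} to the total space of $\End V\to Y$ along its zero section.

Perturb $Y'$ by the horizontal lift of $\lambda(e)$ plus the vertical term $-a(e')\gamma$. Over $K$ the linearization is triangular with surjective diagonal blocks, so it is surjective. A point of $\T'$ consists of a point $(b,\sigma,e,e')\in\T\times E'$, a point of $S'$ over $b$, and a holomorphic isomorphism
\[
\gamma:U\longrightarrow\big(\sigma^*V,\ \nabla^{0,1}+a(e')\big).
\]
The isomorphism $\gamma$ determines $U$, and only the basis of $H^0(C_b,R)$ remains free. So every nonempty fibre of $\T'\to\T\times E'$ is a single free $GL_N$-orbit.

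Fix a point of $\T'$ over $K\times\{0\}$. The isomorphism $\gamma$ identifies $R$ with $\sigma^*R_Y$, where the bundle $R_Y$ on $Y$ is built from $V$ and $\omega^{\log}$. Choose local sections $p_1,\dots,p_N$ of $\C\to S$ through non-special points, and sections $\eta_j$ of $R_Y^\vee$ near $\sigma(p_j)$, such that the functionals $f\mapsto\eta_j(\gamma f(p_j))$ form a basis of $H^0(C_b,R)^*$. Applying these functionals to the frame gives a continuous equivariant map $\rho$ to $GL_N$, defined on an invariant neighbourhood of the point in $\T'$. On this neighbourhood, the projection and $\rho$ define a continuous injection
\begin{equation}\label{inj}
\T'\longrightarrow\T\times E'\times GL_N .
\end{equation}
By Proposition \ref{local}, both sides are topological manifolds there. Their real dimensions agree, because
\[
\dim\T'=\dim\T+\dim E'+2\chi(\End U)+(\dim S'-\dim S),\qquad \dim S'-\dim S=2N^2-2\chi(\End U).
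\]
By invariance of domain, \eqref{inj} is an open embedding. Since it is equivariant, it is a local trivialization.

Orientations can be compared on the fibre over one point $b\in S$. There the curve is fixed and the ordinary implicit function theorem applies. The linearized equation of $\T'$, with the directions of $S'\to S$ included, is an extension of that of $\T\times E'$ by a surjective complex linear operator with kernel $\mathfrak{gl}_N$. So \eqref{inj} preserves orientation. For the last assertion, take for $K$ a compact neighbourhood of a given point and set $e=e'=0$.
\end{proof}

\begin{proposition}\label{classify}
The assignment $(C,u)\mapsto(C,u^*V)$ is a morphism of topological stacks $\K_{g,n,d}\to\fB$ over $\fM$. It pulls $U$ back to $\ev^*V$, and $\K_{g,n,d}\times_\fB S=M_S$ for every presentation $S$. Its image lies in an open substack of finite type.
\end{proposition}

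\begin{proof}
Let $\widetilde\K\to\fB$ be the stack of continuous families $(C,U,u,\gamma)$ of degree $d$, so that $\widetilde\K\times_\fB S=M_S$. We must show that the forgetful morphism $\widetilde\K\to\K_{g,n,d}$ is an isomorphism.

Fix $(C,u)$, and let $\C\to S_0$ be a smooth chart of $\fM$ at $C$. After shrinking $S_0$, the total space $\C$ retracts onto $C$, so $u$ extends to a continuous map $\tilde u:\C\to\X$. Let $Y$ be a small open disc bundle in $\tilde u^*T\X$. The exponential map of a metric on $\X$ gives an \'etale map $Y\to\C\times\X$. Pull back the smooth and almost complex structures along it. Then $Y\to\C$ is a fibration. A family of stable maps over $S_0$ which passes through $u$ lifts uniquely, near that member, to a family of sections of $Y$ through the zero section. So $\Sec(Y)$, near the zero section, is a chart of $\K_{g,n,d}$.

The pull-back to this chart of $\widetilde\K|_\fU\to\K_{g,n,d}$ is $[\Sec(Y')/GL_N]\to\Sec(Y)$. By Lemma \ref{add} this is an open embedding. As $\fU$ grows the images cover the chart, which proves the claim. The last statement follows from Theorem \ref{compact}.
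\end{proof}

\subsection{The universal curve}
From now on, a presentation \emph{for $\K_{g,n,d}$} is one whose open substack contains the image of $\K_{g,n,d}$. Standard ones exist by Lemma \ref{standard} and Proposition \ref{classify}.

\begin{lemma}\label{forget}
Let $(g,n,d)$ be stable, and let $S$ be a standard presentation for $\K_{g,n,d}$. Then $S_+$ is a presentation for $\K'_{g,n+1,d}$, and $\K'_{g,n+1,d}=\K_{g,n,d}\times_\fM\fC$.

Moreover, let $\lambda$ be a perturbation of $Y_S$ which vanishes near all nodes and markings and is regular along $K\subset M_S$. Then $\ct^*\lambda$ is a perturbation of $Y_{S_+}$ which is regular along $K\times_SS_+$. Near this set its thickening is $\T\times_SS_+$, with the same orientation.
\end{lemma}

\begin{proof}
We have $Y_{S_+}=\ct^*Y_S$. The map $\ct$ sends nodes and twisted markings to nodes or markings, so $\ct^*\lambda$ is a perturbation. The map $\sigma\mapsto\sigma\circ\ct$ is a continuous injection of $\T\times_SS_+$ into its thickening.

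A contracted component has the form $[\mathbb P^1/\mu_r]$. On it the section is constant, and the linearization is the standard $\dbar$ on invariant functions with values in a representation of $\mu_r$. This operator is onto, and its kernel consists of the invariant constants. So inserting the component changes neither the kernel nor the cokernel. The same holds along the deformation that defines the orientation. This proves regularity, and invariance of domain shows that the injection is an oriented open embedding.

It remains to see that every point of $\K'_{g,n+1,d}$ arises in this way. Forget its last marking. If the result is unstable, there is exactly one rational component of area zero with two remaining special points. It maps representably to the classifying stack of a stabilizer group. Hence it is $[\mathbb P^1/\mu_r]$ and its map factors through $B\mu_r$. So the stable map factors through the contraction of this component. By $GL_N$-equivariance we get $M_{S_+}=M_S\times_SS_+$. Taking quotients proves the first assertions.
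\end{proof}

\section{Virtual fundamental classes}\label{virtual}

In this section we prove Theorem \ref{vfc}.

\subsection{Construction}\label{construction}
Let a compact connected Lie group $G$, with oriented Lie algebra, act on a fibration $Y$. Let $M\subset\Sec(Y)$ be an invariant open set on which the stabilizers are finite. Assume that along each compact subset of $M$ there is a regular equivariant perturbation.

Let $O\subset M$ be a relatively compact invariant open set. Choose such a perturbation for its closure, and shrink $\T$ to an invariant, regular, oriented neighbourhood of $O$, with finite stabilizers and with $\{e=0\}=O$. By the slice theorem, $\T/G$ is an oriented rational homology manifold. The equivariant Thom class of $E$ pulls back to $\tau_E\in H^*(\T/G,(\T\setminus O)/G)$. As in \cite{P1,AMS}, define
\begin{equation}\label{defint}
\int_{[M/G]}\beta=\int_{\T/G}\beta\,\tau_E,\qquad\beta\in H^*_c(O/G).
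\end{equation}

This does not depend on the perturbation. Given two of them, take their direct sum, with thickening $\T_{12}$. The map $e_2:\T_{12}\to E_2$ is a fibrewise submersion near $O$, and its zero set is $\T_1$. So $\tau_{E_2}$ is Poincar\'e dual to $\T_1/G$, and $\T_{12}$ gives the same integral as $\T_1$. The same applies to $\T_2$. The integrals are compatible with enlarging $O$, so they define a functional on $H_c^*(M/G)=\varinjlim H_c^*(O/G)$.

Now let $[S/G_\com]$ be a presentation for $\K=\K_{g,n,d}$ such that $Y_S$ satisfies the assumption above. Standard presentations qualify by Lemma \ref{exist}, and the presentations $S_+$ qualify by Lemma \ref{forget}. By Proposition \ref{classify}, $M_S\to\K$ is a principal $G_\com$-bundle. By Theorem \ref{compact} and a partition of unity, it reduces to $G$. Hence $[M_S/G]\to\K$ is a vector bundle with fibre $\mathfrak g_\com/\mathfrak g$, which we orient compatibly with $\mathfrak g$ and $\mathfrak g_\com$. Its Thom class $\theta$ has compact support. Define
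\[
\int_{[\K]}\beta=\int_{[M_S/G]}\theta\,\beta .
\]
The real dimension of this functional is
\[
2\big(\dim_\com\fB+\chi(\End U)+\chi(u^*T\X)\big)=2\big(3g-3+n+\chi(u^*T\X)\big).
\]

\begin{lemma}\label{indep}
The functional $\int_{[\K]}$ is independent of the presentation and of the admissible bundle.
\end{lemma}

\begin{proof}
Let $S_1$ and $S_2$ be presentations for the same $V$. Then $S_{12}=S_1\times_\fB S_2$ is a presentation with group $G_1\times G_2$. A perturbation over $S_1$ pulls back to $S_{12}$, and the new thickening is a principal $G_{2,\com}$-bundle over the old one. Integrating the Thom class of $G_{2,\com}/G_2$ along the fibres shows that $S_{12}$ and $S_1$ give the same functional. By symmetry so does $S_2$.

For two admissible bundles $V$ and $V'$, take standard presentations $S_1$ and $S_2$. Over $S_1\times_\fM S_2$ consider the fibration $\Isom(U,V)\times_{\C\times\X}\Isom(U',V')$. It arises from $Y_{S_1}$ by the construction of Lemma \ref{add}. By that lemma it has a thickening which is a principal $G_{2,\com}$-bundle over a neighbourhood of $O\times\{0\}$ in $\T_1\times E'$. Integrating the Thom classes of $G_{2,\com}/G_2$ and of $E'$ gives the functional defined by $S_1$. By symmetry the same fibration gives the functional defined by $S_2$.
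\end{proof}

In particular, $\int_{[\K]}$ is invariant under permutation of the markings.

\subsection{The axioms}
Let $S$ be a standard presentation for $\K=\K_{g,n,d}$, and let $h:\mathfrak A\to\fM$ be $\pi$ or $\iota$. The map $\T\to\fM$ is a topological submersion with oriented fibres. So by Section \ref{moduli},
\begin{equation}\label{gysin}
\int_{[\K]}h_*\beta=\int_{(\T\times_\fM\mathfrak A)/G}\theta\,\beta\,\tau_E .
\end{equation}

\subsubsection*{Proof of (V0)}
A point of $\K'_{0,3,0}$ is a constant map from $[\mathbb P^1/\mu_r]$. It is determined by its value in $\X$ and its monodromy at the first marking, so $\K'_{0,3,0}=I\X$, with $\ev_1=\mathrm{id}$ and $\ev_2=I$. The linearization is triangular, and its diagonal blocks are standard $\dbar$-operators on invariant vector-valued functions on $\mathbb P^1$. So it is onto, and we may take $E=0$. The functional is then the fundamental class of $I\X$ with its complex orientation.

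\subsubsection*{Proof of (V1)}
Compute $\int_{[\K'_{g,n+1,d}]}$ with the presentation $S_+$ and the perturbation $\ct^*\lambda$. By Lemma \ref{forget} the thickening is $\T\times_\fM\fC$. So (V1) is \eqref{gysin} for $h=\pi$.

\subsubsection*{Proof of (V2)}
We treat one piece of $\hat\K$ at a time. Let $\hat\fB$ be the corresponding stack of curves with bundles, and let $[\hat S/\hat G_\com]$ be a standard presentation for the piece, with the same $V$. For a separating node these are products, and we use product thickenings. Put
\[
S^\sharp=(S\times_\fM\fN)\times_{\hat\fB}\hat S .
\]
This is a principal $\hat G_\com$-bundle over an open subset of the manifold $S\times_\fM\fN$. Let $Y^\sharp$ be the pull-back of $Y_S$ to $S^\sharp$. The relevant part $M^\sharp$ of $\Sec(Y^\sharp)$ is a principal $G_\com\times\hat G_\com$-bundle over the corresponding piece of $\N$. We compute
\begin{equation}\label{sharp}
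\int_{[M^\sharp/(G\times\hat G)]}\theta\,\hat\theta\;r\,\nu^*\beta
\end{equation}
with two perturbations. With the perturbation pulled back from $S$, formula \eqref{gysin} shows that \eqref{sharp} equals $\int_{[\K]}\iota_*(r\nu^*\beta)$.

Next take a perturbation $\hat\lambda$ over $\hat S$ with all the properties in Lemma \ref{exist}, and let $\hat\T$ be its thickening. Away from the node, $Y^\sharp$ is also the pull-back of $Y_{\hat S}$. So $\hat\lambda$ defines a perturbation of $Y^\sharp$. The linearization is onto on variations vanishing at $+$ and $-$. Hence this perturbation of $Y^\sharp$ is regular, and $(\ev_+,\ev_-):\hat\T\to\bar I\X\times\bar I\X$ is a fibrewise submersion.

A point of the thickening of $Y^\sharp$ consists of four pieces of data: a point $(\hat b,u,\gamma,e)$ of $\hat\T$; an identification of the gerbes at $+$ and $-$ together with their maps to $\X$; a gluing of $U$ compatible with $\gamma$; and a frame for the glued pair. The gluing of $U$ is determined, continuously, by $\gamma$ and the identification. So near $\{e=0\}$ this thickening is a principal $G_\com$-bundle over
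\[
\hat\T\times_{\bar I\X\times\bar I\X,\,\delta}\bar I\X .
\]
The orientations agree, since the linearized matching conditions at the node are complex linear. By transversality, the fundamental class of this fibre product pushes forward to the class dual to $(\ev_+,\ev_-)^*\delta_*1$. So \eqref{sharp} equals $\int_{[\hat\K]}\beta\,(\ev_+,\ev_-)^*\delta_*(r)$. Now (V2) follows from \eqref{diag}.

\subsection{Deformation invariance}
The construction uses $J$ and $V$, and uses $\omega$ only for compactness. So it suffices to treat a path $J_t$ short enough that one symplectic form tames all $J_t$ and one $V$ is admissible for all of them. Extend the path to a smooth family $J_w$ parametrized by an elliptic curve $P$. The parametrized moduli space is the space of stable maps of degree $(d,0)$ to $\X\times P$, hence is compact.

Sections \ref{bundles} and \ref{construction} apply over the base $S\times P$. They give a thickening which is a topological submersion over $P$, and whose fibre over $w$ is a thickening for $J_w$. For a product $\beta$ of evaluation and cotangent classes, the class $\theta\beta\tau_E$ is defined on the quotient of the whole thickening and has compact support. Its integral over the fibre is therefore independent of $w$. This completes the proof of Theorem \ref{vfc}. \qed

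\section{Proof of Theorem \ref{main}}\label{proof}

\subsection{The Chern character of the index bundle}\label{chern}
Choose an admissible $V$ with $V_p=F$, and a standard presentation $S$ for $\K_{g,n,d}$. The perfect complex $R\pi_*U_p$ on the smooth quasi-projective variety $S$ is equivariant, and so defines a class in $K^0_{GL_N}(S)$. We define $F_{g,n,d}$ as its pull-back to $\K_{g,n,d}=[M_S/GL_N]$. Its fibre at $(C,u)$ is $H^0(C,u^*F)-H^1(C,u^*F)$. Theorem \ref{mumford} will show that its Chern character does not depend on the choices.

We use the following algebraic result.

\begin{theorem}[{Tseng \cite[Section 7.3]{Ts}}]\label{grr}
Let $Z$ be a smooth quasi-projective variety with a smooth morphism $Z\to\fM$, such that the coarse family of curves is projective over $Z$. Let $U$ be an algebraic vector bundle on the family of orbicurves. Then $\ch_k(R\pi_*U)\in H^*(Z)$ is given by the right side of \eqref{ch}, with $U$ in place of $\ev^*F$, and with the eigenbundles of $U$ at the markings and at the branch $+$ in place of $\ev_i^*F^{(l)}$ and $\ev_+^*F^{(l)}$.
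\end{theorem}

In \cite{Ts} the calculation is made on a family over a smooth base with surjective Kodaira-Spencer map, and only afterwards capped with a virtual class. The marked gerbes are trivialized there, which does not affect cohomology. The nodal term is written there on the $\mu_r$-gerbe over $\fN$, with the factor $r^2$. That gerbe has degree $1/r$, which leaves our factor $r$.

\begin{proof}[Proof of Theorem \ref{mumford}]
Let $\mathrm{St}_j$ be the variety of surjections $\com^j\to\com^N$, and put $Z_j=(S\times\mathrm{St}_j)/GL_N$. The action on $S$ is linearizable, since $S$ is smooth and quasi-projective and the group is connected. So $Z_j$ is a smooth quasi-projective variety \cite{EG}, and it is smooth over $\fM$. In each fixed degree, $H^*([S/GL_N])=H^*(Z_j)$ for large $j$. By Theorem \ref{grr}, formula \eqref{ch} therefore holds for $U_p$ in $H^*([S/GL_N])$.

Pull it back along the morphism of Proposition \ref{classify}. This morphism is over $\fM$, so it respects $\pi_*$, $\iota_*$, $\omega^{\log}$ and the cotangent classes. It takes $U_p$ to $\ev^*F$. The result is \eqref{ch}.
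\end{proof}

\begin{lemma}\label{split}
Let $(g,n,d)$ be stable, and let $\hat F$ be the index bundle on $\hat\K$, summed over the factors of a product.
\begin{enumerate}
\item $\pi^*\ch F_{g,n,d}=\ch F_{g,n+1,d}$ and $\iota^*\ch F_{g,n,d}=\nu^*\ch(\hat F-\ev_+^*F^{(0)})$.
\item On $\K'_{g,n+1,d}$ we have $\bpsi_{n+1}=c_1(\omega^{\log})$. This class vanishes on each marked gerbe $\Sigma_i$.
\item For every class $\beta$ on $\K'_{g,n+1,d}$,
\[
\pi_*\Big(\beta\prod_{i=1}^n\bpsi_i^{j_i}\Big)=\pi_*(\beta)\prod_{i=1}^n\bpsi_i^{j_i}+\sum_{i:\,j_i>0}\beta|_{\Sigma_i}\;\bpsi_i^{j_i-1}\prod_{l\ne i}\bpsi_l^{j_l}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
By Proposition \ref{classify} and Lemma \ref{forget}, we may pull back equivariant identities from $S_+$ and $S^\sharp$. There, $R\ct_*\ct^*U_p=U_p$, and the normalization sequence at the node has as cokernel the restriction of $U_p$ to the node. The push-forward of this restriction is its invariant part. This gives (1).

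On $S_+$ the last cotangent line is $\omega^{\log}$, which is trivialized on $\Sigma_i$ by the residue. This gives (2). If $r_i$ is the order of the $i$-th marking, the $i$-th coarse cotangent line on $S_+$ is its pull-back from $S$ twisted by $\mathcal O(r_i\Sigma_i)$, and it is trivial on $\Sigma_i$. Thus $\bpsi_i^j=\pi^*\bpsi_i^j+r_i[\Sigma_i]\,\pi^*\bpsi_i^{j-1}$ for $j>0$. The $\Sigma_i$ are disjoint and $r_i\Sigma_i$ has degree one over the base, so (3) follows.
\end{proof}

\subsection{The differential equation}
Fix any system of virtual classes. Write $\langle\cdots\rangle^{\bc}$ for twisted correlators, $\F=\log\D_{(\bc,F)}$, and $c=\bc(F^{(0)})\in H[[s]]$. Let $\partial^{\bt}_v$ be the derivative in $\bt$ along $v$, so that $\partial^\bt_v=\partial_{c^{1/2}v}$. Multiplication by $c^{1/2}$ is self-adjoint, because $I^*F^{(0)}=F^{(0)}$.

Differentiating $\F$ in $s_k$ at fixed $\bt$ inserts $\ch_k(F_{g,n,d})$ in every correlator. We evaluate the three terms of \eqref{ch}.

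\subsubsection*{Marked points}
The second term contributes
\begin{equation}\label{t1}
-\partial^\bt_{[b_k]_+\bt}\,\F .
\end{equation}

\subsubsection*{Universal curve}
We have $\kappa_k(0)=\ch_{k+1}(F)$, and the pull-back of this class to $I\X$ is $b_{k,-1}$. By (V1) and Lemma \ref{split}, inserting the first term of \eqref{ch} in $\langle\bt,\dots,\bt\rangle^\bc_{g,n,d}$ gives
\[
\langle\bt,\dots,\bt,\kappa_k\rangle^\bc_{g,n+1,d}-n\,\big\langle[b_{k,-1}\bt/z]_+,\bt,\dots,\bt\big\rangle^\bc_{g,n,d}.
\]
Sum over all stable $(g,n,d)$. The first summands give all of $\partial^\bt_{\kappa_k}\F$ except the correlators of types $(0,3,0)$ and $(1,1,0)$. So the contribution is
\begin{equation}\label{t2}
\partial^\bt_{zb_k\one}\F-\partial^\bt_{[b_{k,-1}\bt/z]_+}\F-\frac1{2\hbar}\langle\bt,\bt,\kappa_k\rangle^\bc_{0,3,0}-\langle\kappa_k\rangle^\bc_{1,1,0}.
\end{equation}
On $\K'_{0,3,0}=I\X$ the cotangent classes vanish. There $H^1(C,u^*F)=0$, and evaluation identifies $F_{0,3,0}$ with $F^{(0)}$. By (V0),
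\[
\langle\bt,\bt,\kappa_k\rangle^\bc_{0,3,0}=(c\,b_{k,-1}t_0,t_0)=(b_{k,-1}q_0,q_0).
\]
The space $\K'_{1,1,0}$ has real virtual dimension $2$, the insertion $\kappa_k$ has degree $2k+2$, and $F_{1,1,0}$ has rank $0$ by Riemann-Roch. Also $\kappa_0=c_1(F)-\frac12z\rk F$. So the constants $C_k:=-\langle\kappa_k\rangle^\bc_{1,1,0}$ are
\[
C_0=\tfrac12\rk F\,\langle\bpsi\rangle_{1,1,0}-\langle c_1(F)\rangle_{1,1,0},\qquad C_k=0\quad(k\ge1).
\]

\subsubsection*{Nodes}
By Lemma \ref{split}(1), $\iota^*\bc(F_{g,n,d})=\nu^*(\bc(\hat F)\ev_+^*c^{-1})$. Apply the projection formula and (V2), and move a factor $c^{-1/2}$ from $\phi_\alpha$ to $\phi^\alpha$. The two factors $c^{-1/2}$ turn $\bt$-derivatives into $\bq$-derivatives. The third term of \eqref{ch} thus contributes
\begin{equation}\label{t3}
\frac\hbar2\sum_{i,j,\alpha}(-1)^j\big(\partial_v\partial_w\F+\partial_v\F\,\partial_w\F\big),\qquad v=b_{k,i+j+1}\phi_\alpha z^i,\quad w=\phi^\alpha z^j .
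\end{equation}
The two summands come from non-separating and separating nodes respectively.

\subsubsection*{Conclusion}
The first-order terms in \eqref{t1} and \eqref{t2} add up to
\[
-\partial^\bt_{[b_k(\bt-\one z)]_+}\F=-\partial_{[b_k\bq]_+}\F.
\]
Since $\bt=\one z+c^{-1/2}\bq$, holding $\bq$ fixed instead of $\bt$ adds the term $-\frac12\partial_{\ch_k(F^{(0)})\bq}\F$. This replaces $b_k$ by $a_k$. Comparing the total with \eqref{hat}, we obtain
\begin{equation}\label{ode}
\frac{\partial\D_s}{\partial s_k}=(\hat a_k+C_k)\,\D_s .
\end{equation}
Hence $\frac{d}{dx}\D_{xs}=(\sum_ks_k\hat a_k+s_0C_0)\D_{xs}$, with value $\D_\X$ at $x=0$. The unique solution in formal series in $s$ gives $\D_s=e^{s_0C_0}\hat\Delta\D_\X$. This proves Theorem \ref{main}. \qed

\subsection{Proofs of the corollaries}

\begin{proof}[Proof of Corollary \ref{cone}]
Divide \eqref{ode} by $\D_s$ and take the coefficient of $\hbar^{-1}$. This is the Hamilton-Jacobi equation which says that the graph of the differential of the genus zero potential moves by the linear vector field $a_k$. The $a_k$ commute, so their flows compose to $\Delta$.
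\end{proof}

\begin{proof}[Proof of Corollary \ref{serre}]
We claim that $a_k(F^\vee)=(-1)^{k+1}a_k(F)$. For the terms of \eqref{ab} with $l\ne0$, use $(F^\vee)^{(l)}=(F^{(r-l)})^\vee$ and $B_m(1-x)=(-1)^mB_m(x)$. For $l=0$, the term $m=1$ cancels against $\frac12\ch_k(F^{(0)})$, and only even $m$ remain. This proves the claim. So $(\bc^\vee,F^\vee)$ and $(\bc,F)$ have the same operator $\hat\Delta$. The inputs $\bt^\vee$ and $\bt$ correspond to the same $\bq$. The ratio of the two scalar factors in Theorem \ref{main} is $\exp(-s_0\rk F\langle\bpsi\rangle_{1,1,0})$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{alg}]
Choose a K\"ahler form on $\X$. Algebraic families of stable maps are continuous families, so the algebraic moduli stack maps to $\K_{g,n,d}$ over $\fM$. Push its virtual class forward. Properties (V0) and (V1) are in \cite[Section 8]{AGV}, and (V2) is \cite[Section 5.3]{AGV} together with \eqref{diag}. Here we use that the cycle map commutes with flat pull-back and with Gysin maps. So Theorem \ref{main} applies.

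If $F$ is algebraic, give it a Chern connection. Then $F_{g,n,d}$ is the usual index bundle. The two exponentials in \cite[Theorem 4.2.1]{Ts} commute by \cite[Section 7.2]{Ts}, so their product is $\hat\Delta$.
\end{proof}

\appendix
\section{Local structure of thickenings}\label{app}

\subsection{Gluing for manifolds}
We use the gluing theorem in the following form; see also \cite[Appendix B]{P1}.

\begin{theorem}[Swaminathan \cite{Sw}]\label{sw}
Let $\C\to S$ be a holomorphic family of ordinary nodal curves over a complex manifold, and let $Z$ be an almost complex manifold. Let $\lambda$ be a linear map from a finite-dimensional space $E$ to the smooth sections of $\Lambda^{0,1}_{\C/S}\otimes TZ$ on $\C\times Z$ that vanish near the nodes. Consider the space of triples $(b,u:C_b\to Z,e)$ with $\dbar u=\lambda(e)(\cdot,u)$, with the topology of uniform convergence.

The points where the linearization in $(u,e)$ is surjective form an open subset $\mathcal M(Z)$, which is a relative manifold over $S$. Its vertical tangent spaces are the kernels of the linearizations. The map $e$, and the evaluations of $u$ along local holomorphic sections of the smooth locus, are relatively smooth, with the evident derivatives.
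\end{theorem}

The kernels are finite-dimensional, so locally $e$ and finitely many evaluations form a relative embedding. Hence a continuous map into $\mathcal M(Z)$ is relatively smooth as soon as its composites with $e$ and with the evaluations are. This applies to all the natural maps below.

\subsection{Proof of Proposition \ref{local}}
Fix a regular point $(b,\sigma,e)$ and work in a chart of $S$. We may assume that $\C$ is smooth. Indeed, if the fibration is pulled back along $S\to S_0$, we pull it back to $S\times S_0$ instead, extend $\lambda$ from the graph of the map, and restrict to the graph at the end.

\subsubsection*{Step 1: ordinary curves}
Suppose that the curves have no stacky points, so that $Y$ is a manifold. Regard $Y$ as a submanifold of $\C\times Y$, and extend $\lambda$ to $\C\times Y$ with values in $\Lambda^{0,1}\otimes T^vY$. Choose $(E',\lambda')$ for the target $\C$ so that the inclusion $C_b\to\C$ is regular, and lift $\lambda'$ to the target $Y$.

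The linearization for the target $Y$, with space $E\oplus E'$, is an extension of the one for $\C$ by the one for sections. Both of these are onto. So our point lies in $\mathcal M(Y)$, and by the snake lemma $\mathcal M(Y)\to\mathcal M(\C)$ is a fibrewise submersion near it. Locally, $\T$ is the preimage of the section of $\mathcal M(\C)\to S$ given by the inclusions of the fibres with $e'=0$. So $\T$ is a relative manifold with the stated tangent spaces. The snake lemma also shows that nearby points of $\T$ are regular.

\subsubsection*{Step 2: a Galois cover}
Now suppose that $C_b$ has stacky points. Then every component contains a node or a twisted marking, and hence an open set over which $\lambda$ vanishes. Choose three ordinary points in such a set on each component, and extend them to sections. Let $\C'\to\C$ be the stack of fourth roots along these sections.

Each component of the normalization of $C'_b$ is hyperbolic, so it has a finite \'etale cover by a Riemann surface. Taking disjoint copies, we make all these covers of one degree. Over the two branches of a node of order $r$, the fibres are free $\mu_r$-sets of equal size, and so can be identified. This gives a finite \'etale cover of $C'_b$ by an ordinary nodal curve. Pass to a connected Galois cover dominating one of its connected components, with group $\Pi$. After shrinking $S$, it extends over the family. We obtain $\C'=[\tilde\C/\Pi]$, where $\tilde\C\to S$ is a family of ordinary nodal curves with smooth total space.

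Pull $Y$ and $\lambda$ back to $\tilde\C$. An invariant solution descends to a continuous section over a fibre of $\C$, which is pseudo-holomorphic with finite energy on punctured neighbourhoods of the new points. By removal of singularities it is a solution. So $\T$ is the space of invariant solutions. For the same reason, the original linearization and the invariant part of the new one have the same kernel. They have the same index by Riemann-Roch, because the ages at the new points are zero. So one is onto exactly when the other is.

\subsubsection*{Step 3: fixed points}
At our point, the cokernel of the linearization on $\tilde C_b$ has no invariants. We can therefore span it by an equivariant perturbation with a space $E''$ such that $(E'')^\Pi=0$. By Step 1, the thickening $\tilde\T$ with space $E\oplus E''$ is a relative manifold near the point. The group $\Pi$ acts on it over $S$ by relatively smooth maps, and $\tilde\T^\Pi=\T$.

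Let $x$ be fibre coordinates centred at the point, and let $\varrho$ be the linearized action of $\Pi$ there. Then
\[
y\longmapsto\frac1{|\Pi|}\sum_{h\in\Pi}\varrho(h)^{-1}x(hy)
\]
is again a system of fibre coordinates, and in it $\Pi$ acts by $\varrho$. So $\tilde\T^\Pi$ is a relative manifold, whose vertical tangent spaces are the invariant kernels. Nearby fixed points are regular in $\T$, as one sees by taking invariants. The evaluations on $\T$ are restrictions of evaluations on $\tilde\T$. Together with $e$ they determine the relative smooth structure, which is therefore independent of the choices.

\subsubsection*{Step 4: orientations}
At a point with $e=0$ the linearization is $D_\sigma-\lambda$, where $D_\sigma$ is a real Cauchy-Riemann operator. Deforming $D_\sigma$ to a complex linear operator orients its index, and hence $\ker(D_\sigma-\lambda)$. We check that these orientations vary continuously.

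There is a real connection $\nabla^0$ on $T^vY$ such that $D_\sigma=(\sigma^*\nabla^0)^{0,1}$ for all holomorphic $\sigma$. Namely, take a torsion-free connection $\nabla$ on $Y$, and project $\nabla_w\xi+\frac12(\nabla_\xi J)Jw$ complex linearly to $T^vY$. Join $\nabla^0$ linearly to a complex connection $\nabla^1$, and put $D^t_\sigma=(\sigma^*\nabla^t)^{0,1}$. Enlarge $(E,\lambda)$ to $(E_1,\lambda_1)$ so that $D^t_\sigma-\lambda_1$ is onto at the given point for all $t\in[0,1]$.

The splittings defined by $\nabla^t$ make the total space of $T^vY$ a fibration over the base $S\times\com$, with $t$ the real part of the new coordinate. Perturb it by the horizontal lift of $\lambda(e)$ plus the vertical term $\lambda_1(e_1)$. A solution is a point of $\T\times\com$ together with an element of $\ker(D^t_\sigma-\lambda_1)$. Along the zero section, for $t\in[0,1]$, these solutions are regular, and the projection to $\T\times\com$ is a fibrewise submersion. By Steps 1--3, the kernels form a vector bundle over the product of $[0,1]$ and a neighbourhood of the point in $\Sec(Y)$.

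At $t=1$ this bundle is complex. At $t=0$ it is an extension of $E_1/E$ by the vertical tangent bundle of $\T$. So the orientations are continuous along $\{e=0\}$, and they extend to a neighbourhood. Together with the complex orientation of $S$, they orient $\T$ there. \qed

\end{document}
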